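# A short proof that nonlinear Fokker–Planck flows are smooth Hilbertian gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Röckner identified the nonlinear Fokker–Planck flow with a gradient flow on a set $\mathcal P^*$ of probability densities. In their theorem the flow is right differentiable in $H^{-1}$, and differentiable outside a countable set of times. We give a direct proof by energy estimates, under the same hypotheses. The proof also shows that the exceptional set is empty and that the square root of the density is continuous in $H^1$.

## 1. The theorem

Function spaces and integrals are over $\mathbb R^d$, $d\ge1$, unless indicated otherwise. Put $b^*(r)=rb(r)$ and consider

$$u_t=\operatorname{div}F(u),\qquad F(u):=\nabla\beta(u)-Db^*(u).\tag{1}$$

We assume the hypotheses of [1]:

* **(i)** $\beta\in C^1(\mathbb R)$, $\beta(0)=0$, and $0<\gamma_1\le\beta'\le\gamma_2$.
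* **(ii)** $b\in C^1(\mathbb R)$ is bounded, $b\ge b_0>0$, and $|(b^*)'|\le\gamma_3$.
* **(iii)** $D\in L^\infty\cap W^{1,1}_{\rm loc}$ is a vector field with $\operatorname{div}D\in L^2+L^\infty$.
* **(iv)** $D=-\nabla\Phi$, where $\Phi\in C\cap W^{2,1}_{\rm loc}$, $\Phi\ge1$, $\Phi(x)\to\infty$ as $|x|\to\infty$, and $\Phi^{-m}\in L^1$ for some $m\ge2$.

### The flow

Let $\mathcal P$ be the set of probability densities. The flow $S(t)$ is defined by the implicit Euler scheme. Its construction [2, Propositions 2.1–2.2 and the proof of Lemma 3.1] is the only result about (1) that we quote:

> There are $h_0>0$ and resolvent maps $J_h:\mathcal P\to\mathcal P$, $0<h<h_0$, such that for $w\in\mathcal P\cap L^2$ the function $y=J_hw$ lies in $H^1$ and solves
> $$y-w=h\operatorname{div}F(y).\tag{2}$$
> For $u_0\in\mathcal P$, the limit $S(t)u_0=\lim_{h\to0}J_h^{\lfloor t/h\rfloor}u_0$ exists in $L^1$, locally uniformly in $t\ge0$. It defines a semigroup on $\mathcal P$ whose orbits are $L^1$-continuous distributional solutions of (1).

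### The geometry

Let $\mathcal X$ be the set of positive $\psi\in C^2\cap L^1\cap L^\infty$ with $\nabla\psi/\psi\in L^\infty$. As in [1], set

$$\mathcal P^*=\{u\in\mathcal P\cap L^\infty:\ \sqrt u\in H^1,\ \ \Phi u\in L^1,\ \ \psi/u\in L^1\text{ for some }\psi\in\mathcal X\},$$

with $1/0=\infty$. The energy is

$$E(u)=\int\big(\eta(u)+\Phi u\big),\qquad \eta(r)=\int_0^rg(\sigma)\,d\sigma,\qquad g(r)=\int_1^r\frac{\beta'(\sigma)}{b^*(\sigma)}\,d\sigma .$$

Here $0<g'(r)\le C/r$ and $|g(r)|\le C|\log r|$. The energy is finite on $\mathcal P^*$, because $|\eta(u)|\le Cu^{m/(m+1)}\le C(\Phi u+\Phi^{-m})$ for bounded $u\ge0$.

The tangent space at $u\in\mathcal P^*$ and its scalar product are

$$\mathcal T_u=\{z_y:=-\operatorname{div}(b^*(u)\nabla y):\ y\in W^{1,1}_{\rm loc},\ \sqrt u\,\nabla y\in L^2\}\subset H^{-1},$$

$$\langle z_y,z_{\tilde y}\rangle_u=\int b^*(u)\nabla y\cdot\nabla\tilde y .$$

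As in [1, §4], the differential of $E$ is

$$\operatorname{diff}E_u\cdot z=\int\big(g(u)+\Phi\big)z\qquad\text{for }z=z_\varphi,\ \varphi\in C_c^\infty,\tag{3}$$

extended to $\mathcal T_u$ by continuity. The gradient $\nabla E_u\in\mathcal T_u$ is defined by $\langle\nabla E_u,z\rangle_u=\operatorname{diff}E_u\cdot z$. Lemma 6 shows that these definitions make sense.

**Theorem.** *Assume (i)–(iv). Let $u_0\in\mathcal P^*$ and $u(t)=S(t)u_0$. Then $u(t)\in\mathcal P^*$ for every $t\ge0$,*

$$u\in C^1([0,\infty);H^{-1}),\qquad \sqrt u\in C([0,\infty);H^1),$$

*and*

$$\frac{d}{dt}u(t)=-\nabla E_{u(t)}\qquad\text{for every }t\ge0 .$$

The derivative at $t=0$ is one-sided.

### Previous results

The gradient flow view of diffusion equations goes back to Jordan, Kinderlehrer and Otto [4] and Otto [5]. Rehmeier and Röckner [6] represented (1) as a gradient flow for almost every time, with a different tangent bundle. Liu and Wang [7] study a related metric formulation, assuming smooth coefficients and solutions.

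The best previous result in the present setting is the main theorem of Barbu and Röckner [1, Theorem 4.2]. It states that $\mathcal P^*$ is invariant, that $\frac{d^+}{dt}u=-\nabla E_u$ for all $t>0$, and that $\frac d{dt}u=-\nabla E_u$ outside a countable set. I know of no other proof of it. Numbering and comments below refer to the arXiv versions of the cited papers.

### What is new

The Theorem contains [1, Theorem 4.2]. The simplification comes from showing first that $u$ is a strong solution, after which the remaining estimates are direct computations.

| Task | In [1] | Here |
|---|---|---|
| Differentiability in time | Quasi-$m$-accretivity in $H^{-1}$, a second semigroup, its differentiability theory, and its identification with $S$ | One energy estimate (Lemma 2) |
| $\sqrt{u(t)}\in H^1$ | The $H$-theorem of [2] | An integration by parts and Gronwall's lemma (Lemmas 3–4) |
| $\psi/u(t)\in L^1$ | Spatial cutoffs and a chain rule in $H^{-1}$ | One test function (Lemma 5) |
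| The gradient | Lower semicontinuity of $E$ and subdifferentials | Integration by parts (Lemma 6) |

The argument also gives two improvements.

* The countable exceptional set is empty.
* The condition $\sqrt{u(t)}\in H^1$ is proved for every $t$, with continuity in $t$. Invariance of $\mathcal P^*$ requires this condition at every time, whereas the argument in [1] supplies it for almost every time.

The bounds $u(t)\in L^\infty$ and $\Phi u(t)\in L^1$ are quoted in [1]. We prove them as well, since the versions in [3, Theorem 2.1] and [2, Proposition 2.3] assume more about $\operatorname{div}D$.

The individual tools are classical. Lemma 1 is a Moser–Alikakos iteration [8], and Lemma 2 is the usual energy estimate for an implicit scheme. Lemma 3 is a variant of inequalities of Gianazza–Savaré–Toscani [9] and Jüngel–Matthes [10]. The density statement in Lemma 6 is of a type known from work on Markov uniqueness [11, 12]. We prove each of them below.

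## 2. Preliminaries

Fix $T>0$. Constants $C$ may depend on $d$, the coefficients, $u_0$, $\psi$ and $T$, but not on the parameters $h,j,n,p,\varepsilon$.

Besides elementary Sobolev calculus, we use the Nash and Gagliardo–Nirenberg inequalities

$$\|w\|_2^{1+2/d}\le C\|\nabla w\|_2\|w\|_1^{2/d},\qquad \|\nabla w\|_4^2\le C\|w\|_\infty\|\nabla^2w\|_2,\tag{4}$$

valid on $H^1\cap L^1$ and $H^2\cap L^\infty$ respectively. We also use the standard embedding [13, Chapter 1]

$$W:=L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1).\tag{5}$$

For $w\in W$, the function $\|\nabla w\|_2^2$ is absolutely continuous in time, with derivative $-2\int w_t\Delta w$.

Let $\kappa=\|D\|_\infty\|b\|_\infty/\gamma_1$. For $0\le w\in H^1$, the hypotheses and Young's inequality give

$$|F(w)|\le C(|\nabla w|+w),\qquad F(w)\cdot\nabla w\ge\frac{\gamma_1}2\big(|\nabla w|^2-\kappa^2w^2\big).\tag{6}$$

Write $f(w)=\operatorname{div}(Db^*(w))$. For $w\in\mathcal P\cap L^\infty\cap H^1$, the product rule and (ii)–(iii) give

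$$|f(w)|\le C\big(|\nabla w|+w|\operatorname{div}D|\big),\qquad \int w|\operatorname{div}D|^2\le C(1+\|w\|_\infty).\tag{7}$$

In Sections 3 and 4 we write

$$u^j=J_h^ju_0,\qquad u(t)=S(t)u_0,\qquad v^j=\beta(u^j),\qquad v=\beta(u).$$

## 3. The flow is a strong solution

**Lemma 1.** *If $u_0\in\mathcal P\cap L^\infty$, then $\|u^j\|_\infty\le C$ for all $j$ and all $h<h_0$. Hence $\|u(t)\|_\infty\le C$ for all $t$.*

*Proof.* Let $j\ge1$ and $p\ge2$. Put $y=\min(u^j,n)$ and $\zeta=y^{p/2}\in H^1\cap L^1$. Testing (2) with $y^{p-1}\in H^1$ and using (6) gives

$$\int(u^j-u^{j-1})\,y^{p-1}\le\frac{h(p-1)\gamma_1}{2}\Big(\kappa^2\|\zeta\|_2^2-\frac4{p^2}\|\nabla\zeta\|_2^2\Big).$$

If the left side is nonpositive, Hölder's inequality gives $\|y\|_p\le\|u^{j-1}\|_p$. Otherwise $\|\nabla\zeta\|_2\le\kappa p\|\zeta\|_2$, and Nash's inequality gives $\|y\|_p\le(Cp)^{d/p}\|y\|_{p/2}$, where we take $C\ge1$. Letting $n\to\infty$, we obtain

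$$\|u^j\|_p\le\max\big\{\|u^{j-1}\|_p,\ (Cp)^{d/p}\|u^j\|_{p/2}\big\}.$$

Put $M_p=\max\{1,\|u_0\|_\infty,\sup_j\|u^j\|_p\}$. Since $\|u_0\|_p\le M_1=\max\{1,\|u_0\|_\infty\}$, induction on $j$ yields $M_p\le(Cp)^{d/p}M_{p/2}$. Apply this with $p=2,4,8,\dots$. The product $\prod_{k\ge1}(C2^k)^{d/2^k}$ converges, which proves the claim. ∎

**Lemma 2.** *If $u_0\in\mathcal P\cap L^\infty\cap H^1$, then $u\in H^1(0,T;L^2)$ and $v\in W$. Moreover, $u\in C^1([0,T];H^{-1})$ and $u'(t)=\operatorname{div}F(u(t))$ for every $t\in[0,T]$.*

*Proof.* Put $\delta^j=(u^j-u^{j-1})/h$, so that $\delta^j=\Delta v^j-f(u^j)$. Testing with $v^j-v^{j-1}\in H^1$ and using (i) gives

$$\gamma_1h\|\delta^j\|_2^2+\tfrac12\|\nabla v^j\|_2^2-\tfrac12\|\nabla v^{j-1}\|_2^2\le\gamma_2h\|f(u^j)\|_2\|\delta^j\|_2 .$$

By Young's inequality, (7) and Lemma 1,

$$\gamma_1h\|\delta^j\|_2^2+\|\nabla v^j\|_2^2-\|\nabla v^{j-1}\|_2^2\le Ch\big(1+\|\nabla v^j\|_2^2\big).$$

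For small $h$, the discrete Gronwall lemma therefore bounds the piecewise linear interpolants of $(u^j)$ in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. Their limit $u$ belongs to this space, and hence so does $v$.

By (1) and (7), $\Delta v=u_t+f(u)\in L^2(0,T;L^2)$. Thus $v\in W$. By (5), $F(u)=\nabla v-Db^*(u)$ is continuous in time with values in $L^2$. Hence $u_t=\operatorname{div}F(u)$ is continuous with values in $H^{-1}$. ∎

In particular, for almost every $t$,

$$\int u_t\,\varphi=-\int F(u)\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1.\tag{8}$$

## 4. Invariance of $\mathcal P^*$

Let $u_0\in\mathcal P^*$. Then $\nabla u_0=2\sqrt{u_0}\,\nabla\sqrt{u_0}\in L^2$, so Lemmas 1 and 2 apply.

The idea for controlling $\nabla\sqrt u$ is as follows. Where $u$ is small, $\beta'(u)$ is almost constant, so the estimate for the heat equation survives. Where $u$ is not small, Lemma 2 already controls the error. The heat equation estimate rests on the next inequality.

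**Lemma 3.** *Let $c>0$ be a constant, and let $s\ge c$ with $s-c\in H^2\cap L^\infty$. Put $A=\Delta s$ and $B=\Delta s+|\nabla s|^2/s$. Then*

$$(d+4)\int AB\ \ge\ \int(4A^2+B^2).$$

*Proof.* By (4), $\nabla s\in L^2\cap L^4$, so $Q=\nabla s\otimes\nabla s/s$ lies in $L^2$. We have

$$\operatorname{div}\frac{|\nabla s|^2\nabla s}{s}=2\nabla^2s:Q+A\operatorname{tr}Q-|Q|^2 .$$

The vector field and its divergence are integrable, so the right side has integral zero. Since $\int|\nabla^2s|^2=\int A^2$, it follows that

$$\int|\nabla^2s-Q|^2=\int\big(A^2+A\operatorname{tr}Q\big)=\int AB .$$

The matrix $\nabla^2s-Q$ has trace $2A-B$. By Cauchy–Schwarz, $\int(2A-B)^2\le d\int AB$, which is the claim. ∎

**Lemma 4.** *We have $\sqrt v\in W$ and $\sqrt u\in C([0,T];H^1)$.*

*Proof.* Let $s=\sqrt{v+\varepsilon}$. By Lemmas 1–2 and (4), $\nabla v\in L^4((0,T)\times\mathbb R^d)$, so $s-\sqrt\varepsilon\in W$. Define $A$ and $B$ as in Lemma 3. Since $v_t=\beta'(u)(\Delta v-f(u))$,

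$$B=\frac{\Delta v}{2s},\qquad s_t=\beta'(u)\Big(B-\frac{f(u)}{2s}\Big).$$

Set $\theta=\beta'(0)/(d+4)$. Because $\beta'$ is bounded and continuous at $0$,

$$|\beta'(u)-\beta'(0)|\le\theta+C\sqrt v .$$

We also have $s\ge\sqrt v\ge\sqrt{\gamma_1u}$ and $|\nabla u|\le Cs|\nabla s|$. Together with (7), these bounds give

$$|s_t-\beta'(0)B|\le\theta|B|+G,\qquad G:=C\big(|\Delta v|+|\nabla s|+\sqrt u\,|\operatorname{div}D|\big).\tag{9}$$

By Lemma 3, for almost every $t$,

$$\frac12\frac d{dt}\|\nabla s\|_2^2=-\int As_t\le\int\Big(-\theta(4A^2+B^2)+\theta|A||B|+|A|G\Big).$$

Young's inequality and (7) now yield

$$\frac d{dt}\|\nabla s\|_2^2+\theta\int(A^2+B^2)\le\frac1\theta\|G\|_2^2\le C\big(1+\|\Delta v\|_2^2+\|\nabla s\|_2^2\big).$$

Here $\|\Delta v\|_2^2$ is integrable in time by Lemma 2, and $\|\nabla s(0)\|_2\le C\|\nabla\sqrt{u_0}\|_2$. Gronwall's lemma therefore bounds $\nabla s$, $A$ and $B$ in $L^2(0,T;L^2)$, uniformly in $\varepsilon$. By (9), the same holds for $s_t$.

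Since $0\le s-\sqrt\varepsilon\le\sqrt v$, the functions $s-\sqrt\varepsilon$ are bounded in $W$. Letting $\varepsilon\to0$ gives $\sqrt v\in W$. The map $t\mapsto\sqrt{v(t)}$ is $L^2$-continuous because $v$ is $L^1$-continuous. So it agrees at every time with the $H^1$-continuous representative given by (5).

Finally, $\sqrt u=k(\sqrt v)$ with $k(\sigma)=\sqrt{\beta^{-1}(\sigma^2)}$. The formula $k'(\sqrt{\beta(r)})=\sqrt{\beta(r)/r}\,/\beta'(r)$ shows that $k\in C^1([0,\infty))$ with bounded derivative. Hence $\sqrt u$ is $H^1$-continuous too. ∎

**Lemma 5.** *Let $\psi\in\mathcal X$ satisfy $\psi/u_0\in L^1$. Then $\psi/u(t)\in L^1$ and $\Phi u(t)\in L^1$ for every $t\in[0,T]$.*

*Proof.* As in [1], we differentiate $\int\psi/(u+\varepsilon)$. No cutoff is needed: $\psi\in L^2\cap L^\infty$ and $|\nabla\psi|\le C\psi$, so $\psi/(u+\varepsilon)^2\in H^1$. With $\xi=|\nabla u|/(u+\varepsilon)$, (8) and (6) give

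$$\frac d{dt}\int\frac\psi{u+\varepsilon}=\int F(u)\cdot\nabla\frac{\psi}{(u+\varepsilon)^2}\le\int\frac\psi{u+\varepsilon}\big(C+C\xi-\gamma_1\xi^2\big)\le C\int\frac\psi{u+\varepsilon}.$$

Gronwall's lemma and monotone convergence give $\int\psi/u(t)\le e^{Ct}\int\psi/u_0$.

For the second claim, test (8) with $(n-\Phi)^+$, which is Lipschitz with compact support. Since $\int u(t)=1$, this gives

$$\int\min(\Phi,n)\,\big(u(t)-u_0\big)=-\int_0^t\!\!\int_{\{\Phi<n\}}F(u)\cdot\nabla\Phi .$$

By (6), $\|F(u)\|_1\le C(1+\|\nabla\sqrt u\|_2)$, which is bounded on $[0,T]$ by Lemma 4. Letting $n\to\infty$, we obtain

$$\int\Phi u(t)=\int\Phi u_0-\int_0^t\!\!\int F(u)\cdot\nabla\Phi<\infty.\tag{10}$$

This proves the lemma. ∎

## 5. The gradient

**Lemma 6.** *Let $u\in\mathcal P^*$. The scalar product on $\mathcal T_u$ is well defined, $\mathcal T_u$ is a Hilbert space, and $\{z_\varphi:\varphi\in C_c^\infty\}$ is dense in it. The functional (3) is continuous, and*

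$$\nabla E_u=-\operatorname{div}F(u).$$

*Proof.* Constants in this proof may depend on $u$. Put $\rho=b^*(u)$, so that $b_0u\le\rho\le Cu$. Since $\psi/u\in L^1$ for a positive continuous $\psi$, we have $u>0$ a.e. and $u^{-1/2}\in L^2_{\rm loc}$. By Cauchy–Schwarz, $L^2(\rho\,dx)$ embeds continuously in $L^1_{\rm loc}$.

*The tangent space.* Let

$$\mathcal G=\{\nabla y:\ y\in W^{1,1}_{\rm loc},\ \nabla y\in L^2(\rho\,dx)\}.$$

By Poincaré's inequality on balls, an $L^1_{\rm loc}$-limit of gradients is a gradient. So $\mathcal G$ is closed in $L^2(\rho\,dx)$.

We claim that $\nabla C_c^\infty$ is dense in $\mathcal G$. Its closure contains $\nabla H^1$, because $\rho$ is bounded. By truncation, it suffices to approximate $\nabla y\in\mathcal G$ with $y$ bounded. Let $\chi_\varepsilon=u/(u+\varepsilon)\in H^1$. Then $\chi_\varepsilon y\in H^1$, since $\chi_\varepsilon^2\le u/\varepsilon$. As $\varepsilon\to0$, we have $\chi_\varepsilon\uparrow1$ a.e., and dominated convergence gives

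$$\sqrt u\,|\nabla\chi_\varepsilon|=\frac{2\varepsilon u}{(u+\varepsilon)^2}\,|\nabla\sqrt u|\longrightarrow0\quad\text{in }L^2.$$

Thus $\nabla(\chi_\varepsilon y)\to\nabla y$ in $L^2(\rho\,dx)$, proving the claim.

If $z_y=0$, then $\nabla y$ is orthogonal to $\nabla C_c^\infty$ in $\mathcal G$, so $\nabla y=0$. Hence $\nabla y\mapsto z_y$ is a bijection from $\mathcal G$ onto $\mathcal T_u$. The assertions about $\mathcal T_u$ follow.

*The gradient.* Put $\mu=g(u)+\Phi$ and $\mu_\varepsilon=g(u+\varepsilon)+\Phi\in H^1_{\rm loc}$. For $0<\varepsilon\le1$,

$$|g(u+\varepsilon)|\le Cu^{-1/2},\qquad|\nabla g(u+\varepsilon)|\le Cu^{-1/2}|\nabla\sqrt u| .$$

By dominated convergence, $\mu_\varepsilon\to\mu$ in $L^2_{\rm loc}\cap W^{1,1}_{\rm loc}$, and

$$\rho\nabla\mu=F(u),\qquad\sqrt u\,|\nabla\mu|\le C\big(|\nabla\sqrt u|+\sqrt u\big)\in L^2 .$$

So $z_\mu=-\operatorname{div}F(u)$ belongs to $\mathcal T_u$. For $\varphi\in C_c^\infty$, the field $\rho\nabla\varphi$ lies in $H^1\cap L^\infty$ and has compact support. Therefore

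$$\int\mu\,z_\varphi=\lim_{\varepsilon\to0}\int\mu_\varepsilon z_\varphi=\lim_{\varepsilon\to0}\int\rho\,\nabla\mu_\varepsilon\cdot\nabla\varphi=\langle z_\mu,z_\varphi\rangle_u .$$

Thus (3) is continuous and $\nabla E_u=z_\mu$. ∎

**Proof of the Theorem.** The time $T$ was arbitrary. Lemmas 1, 4 and 5 show that $u(t)\in\mathcal P^*$ for every $t\ge0$ and that $\sqrt u$ is $H^1$-continuous. By Lemmas 2 and 6, $u\in C^1([0,\infty);H^{-1})$ and

$$u'(t)=\operatorname{div}F(u(t))=-\nabla E_{u(t)}$$

for every $t\ge0$. ∎

## 6. Complements

The proof above does not depend on this section, which treats the statements accompanying the main theorem in [1].

**(a) Energy dissipation at every time.** *For $u_0\in\mathcal P^*$, the function $E(u(t))$ is $C^1$ on $[0,\infty)$, with derivative $-\|u'(t)\|_{u(t)}^2$.*

Let $\eta_\varepsilon(r)=\int_0^rg(\sigma+\varepsilon)\,d\sigma$. Test (8) with $g(u+\varepsilon)-g(\varepsilon)\in H^1$ and use conservation of mass:

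$$\int\eta_\varepsilon(u(t))-\int\eta_\varepsilon(u_0)=-\int_0^t\!\!\int g'(u+\varepsilon)\,F(u)\cdot\nabla u .$$

As $\varepsilon\downarrow0$ we have $\eta_\varepsilon\downarrow\eta$, and the integrand on the right is dominated by $C(|\nabla\sqrt u|^2+u)$. Passing to the limit and adding (10) gives

$$E(u(t))-E(u_0)=-\int_0^t\!\!\int\frac{|F(u)|^2}{b^*(u)}=-\int_0^t\|u'(\tau)\|_{u(\tau)}^2\,d\tau .$$

The last integrand is continuous. Indeed,

$$\frac{F(u)}{\sqrt{b^*(u)}}=\frac{2\beta'(u)}{\sqrt{b(u)}}\nabla\sqrt u-D\sqrt{b(u)}\,\sqrt u$$

is $L^2$-continuous in time, by Lemma 4 and dominated convergence along a.e. convergent subsequences.

**(b) Uniqueness.** *Let $\bar u:[0,\infty)\to\mathcal P^*$ be $H^{-1}$-continuous, with $\bar u(0)=u_0$ and $\frac{d^+}{dt}\bar u=-\nabla E_{\bar u}$ in $H^{-1}$ for all $t>0$. Then $\bar u=u$.*

This is the usual $H^{-1}$ estimate, which also appears in [1]. Put $w=u-\bar u$ and $\varphi=(1-\Delta)^{-1}w$, so that $\|\varphi\|_{H^1}=\|w\|_{H^{-1}}$. By Lemma 6,

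$$\begin{aligned}\frac12\frac{d^+}{dt}\|w\|_{H^{-1}}^2&=\int\big(\beta(u)-\beta(\bar u)\big)(\varphi-w)+\int\big(b^*(u)-b^*(\bar u)\big)D\cdot\nabla\varphi\\&\le-\gamma_1\|w\|_2^2+C\|w\|_2\|w\|_{H^{-1}}\le C\|w\|_{H^{-1}}^2 .\end{aligned}$$

Gronwall's lemma gives $w=0$.

**(c) Bounded initial data.** *If $u_0\in\mathcal P\cap L^\infty$, then*

$$u\in C([0,\infty);L^2)\cap C((0,\infty);H^1)\cap C^1((0,\infty);H^{-1}),$$

*and (1) holds in $H^{-1}$ at every $t>0$.*

Continuity in $L^2$ follows from continuity in $L^1$ and Lemma 1. Testing (2) with $u^j$ and using (6) gives

$$\|u^j\|_2^2-\|u^{j-1}\|_2^2+\gamma_1h\|\nabla u^j\|_2^2\le Ch.$$

Hence $u\in L^2(0,T;H^1)$, and $u(\tau)\in H^1$ for arbitrarily small $\tau>0$. Now apply Lemma 2 starting from such a time.

Together with Lemma 2, this recovers the differentiability assertions of [1, Theorem 2.1], with no exceptional times. The almost-everywhere entropy bounds for unbounded data in that theorem are taken there from [2]. We neither use nor reprove them.

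**(d) The gradient gives actual derivatives of $E$ within $\mathcal P^*$.** A line $u+\lambda z_\varphi$ need not consist of nonnegative functions, which is why we defined the differential by the formula (3). The same gradient is obtained from lines that stay in $\mathcal P^*$.

Let $u\in\mathcal P^*$ and $z=u\chi$, where $\chi\in C_c^\infty$ and $\int u\chi=0$. Then $u+\lambda z\in\mathcal P^*$ for small $|\lambda|$. By Poincaré's inequality on a ball, $\nabla y\mapsto\int zy$ is a bounded functional on $\mathcal G$. The Riesz theorem therefore gives $z\in\mathcal T_u$ and $\langle z,z_y\rangle_u=\int zy$. Differentiating under the integral sign and taking $y=\mu$, we get

$$\frac d{d\lambda}\Big|_{\lambda=0}E(u+\lambda z)=\int\mu z=\langle\nabla E_u,z\rangle_u .$$

These directions are dense in $\mathcal T_u$, so they determine $\nabla E_u$. Indeed, if $\int uy\chi=0$ for all such $\chi$, then $uy$ is a constant multiple of $u$, and hence $z_y=0$.
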